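# Exact critical behavior of the hybrid percolation transition in scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the restricted scale-free model, one end of every new link must lie in the smallest clusters, which together hold a fraction $g$ of the nodes. Simulations showed a hybrid percolation transition at a finite point $t_c$, with exponents that vary with $g$ and the degree exponent $\lambda$. We determine the singularity exactly for all $\lambda>2$ and $0<g<1$. As $t\uparrow t_c$, the suppressed clusters converge to an explicit self-similar distribution that depends only on $b=\min\{1/2,(\lambda-2)/(\lambda-1)\}$. As $t\downarrow t_c$, the order parameter is $(1-g)[1+(b+o(1))/\ln\ln(1/(t-t_c))]$. The fitted exponents $\beta$ and $\tau$ are therefore effective values. The hubs enter through the amplitude $b$, which has a kink at $\lambda=3$.

> Hubs promote a giant cluster, while a global suppression rule holds it back. We show that the two effects control different features of the transition. The suppression strength alone fixes the jump. The degree exponent alone fixes the shape of the cluster population that produces the jump, and the relative growth of the giant cluster just afterwards.

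## I. INTRODUCTION

A percolation transition (PT) marks the birth of a cluster containing a finite fraction of a network. In the static model of scale-free networks [1] it is continuous, and for $2<\lambda<3$ it occurs at zero link density [2]. In random networks, local selection rules can delay a PT [3] but leave it continuous [4].

Global rules behave differently. Panagiotou *et al.* [5] confined one end of each link to the $gN$ nodes in the smallest clusters, and proved a jump of at least $1-g$. Cho *et al.* [6] studied a variant, the restricted Erdős–Rényi ($r$-ER) model. They reported a hybrid PT with $m-m_0\sim(t-t_c)^\beta$ and $n_s(t_c)\sim s^{-\tau}$, where the exponents depend on $g$. Later scaling theories build on these power laws [7,8].

Choi, Choi and Kahng [9] introduced the restricted scale-free ($r$-SF) model. Their simulations gave a finite $t_c$ even for $\lambda<3$, with $0.12\le\beta\le0.47$ and $2.12\le\tau\le2.41$. A discontinuous PT was later also reported in an assortative variant [10]. To our knowledge, neither the jump nor the singularity of the $r$-SF model has been derived.

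We prove that $m(t)=0$ below a point $t_c\in(1-g,1)$, and that

$$
m(t)=(1-g)\left[1+\frac{b+o(1)}{\ln\ln\frac1{t-t_c}}\right]\quad(t\downarrow t_c),\qquad b=\min\left\{\frac12,\frac{\lambda-2}{\lambda-1}\right\}.\tag{1}
$$

The main step is to solve the dynamics of the "powder keg" [11] of suppressed clusters. Near $t_c$, its smallest member is repeatedly attached to a size-biased partner. Such min-driven processes have been solved for uniformly chosen partners [12–14], and hydrodynamic limits are known for a class of size-dependent rates [15]. We borrow a logarithmic transform from Ref. [13], the use of eternal solutions from Ref. [14], and a generating function from Ref. [16]. For a size-biased partner these tools leave the motion of the minimum size undetermined. We determine it through a ruin problem.

Section II sets up the rate equation, and Sec. III determines the jump. Section IV derives the critical behavior, and Sec. V compares it with the published simulations. The Appendix justifies the limit $N\to\infty$.

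## II. RESTRICTED SCALE-FREE NETWORK MODEL

Fix $0<g<1$ and $\lambda>2$, and put $\mu=1/(\lambda-1)$. Node $i$ has weight $w_i=Ni^{-\mu}/\sum_{j\le N}j^{-\mu}$. The weights are at least $w_0=1-\mu$. Their distribution tends to the law $\nu$ with mean one and tail $\nu(w>x)=(w_0/x)^{\lambda-1}$.

We start from $N$ isolated nodes. At each step the clusters are ranked by size, and ties are broken afresh at random. Set $A$ is the shortest initial segment of this list containing at least $\lfloor gN\rfloor$ nodes, and set $B$ is the rest. One node is drawn from the whole system and one from $A$, both in proportion to weight. They are linked if they are distinct and not yet adjacent. Time $t$ is the number of links per node.

A cluster has a size $s$ and a total weight $W\ge w_0s$. Let $n_t(s,dW)$ be the number of clusters per node. We write $\langle f;E\rangle$ for the integral of $f$ against $n_t$ over the set $E$, and call $\langle s;E\rangle$ the mass of $E$.

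Let $a_t(s)$ be the fraction of clusters of size $s$ that lie in $A$. It equals 1 below a boundary size $S(t)$ and 0 above it, and it is fixed by $\langle as\rangle=g$. The weight of $A$ is $G=\langle aW\rangle$, and

$$w_0g\le G\le1-w_0(1-g).$$

The cluster drawn from $A$ has law $\pi_t=aWn_t/G$, and $\pi(f)$ denotes an average over this law. The rate equation, a weighted version of that in Ref. [6], is

$$
\partial_tn=(Wn)*\pi-Wn-\pi,\qquad n_0=\delta_{s,1}\,\nu,\tag{2}
$$

where the convolution is in both variables. Thus the cluster of a randomly tagged node is a jump process. It merges with clusters $(s',W')$ at rate $WW'[a(s)+a(s')]\,n_t(s',dW')/G$.

Throughout, $c$ and $C$ are positive constants that may depend on $g$ and $\lambda$. From here on, $x\sim y$ means $x/y\to1$.

**Proposition 1.** *There is a $t_c\in(0,1]$ such that Eq. (2) has a unique solution on $[0,t_c)$, with $S(t)$ finite and $S(t)\uparrow\infty$ as $t\uparrow t_c$. It satisfies $\langle s\rangle=\langle W\rangle=1$, $\langle1\rangle=1-t$, and*

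$$
Wn_t(s,dW)\le C_s(tW)^{s-1}e^{-tW}(w\nu)^{*s}(dW).\tag{3}
$$

*For each $s$, $n_t(s,\cdot)$ has a limit at $t_c$. We write $\langle\cdot\rangle_c$ for integrals against this limit.*

*For $t\ne t_c$, the fraction of nodes in the largest cluster converges in probability to a number $m(t)$, which is zero for $t<t_c$. For $t=t_c+\delta$ with $\delta>0$,*

$$
1-m=\langle se^{-2\delta MW}\rangle_c,\qquad 1-M=\langle We^{-2\delta MW}\rangle_c,\tag{4}
$$

*where $M$ is the unique root in $(0,1]$.*

The proof is in the Appendix. We put $M_0=1-\langle W\rangle_c$, so that $M\ge M_0\ge w_0(1-g)$. On any interval $[0,t_1]$ with $t_1<t_c$, Eq. (3) gives $\int\pi_t(W)\,dt<\infty$ and $\pi_t(W^2)=O(t^{-2})$.

## III. DISCONTINUITY OF THE ORDER PARAMETER

The rule ranks clusters by size but selects them by weight. We first show that the two become proportional, even when the weights have infinite variance.

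**Lemma 1.** *Let $\dot r=\pi(s)-r\pi(W)$ with $r(0)=0$, and put $\Delta=s-r(t)W$. Then $\langle\Delta^2\rangle\le1$ for all $t<t_c$.*

*Proof.* Apply Eq. (2) to $f=\Delta^2e^{-yW}$ with $y>0$. In the gain term, bound $e^{-y(W+W')}$ by $e^{-yW}$. The cross term $2\langle W\Delta e^{-yW}\rangle\pi(\Delta)$ then cancels $\langle\partial_tf\rangle$, because $\dot r=\pi(\Delta)$. This leaves

$$\frac{d}{dt}\langle f\rangle\le\pi\big(\Delta^2(1-e^{-yW})\big).$$

Since $0\le r\le St$, the function $\pi_t(\Delta^2)$ is bounded on $[0,t_1]$. Integrate in time and let $y\downarrow0$. ∎

By the Cauchy–Schwarz inequality, any family of clusters of sizes at least $k$, with mass $L$ and weight $\omega$, satisfies

$$
|L-r\omega|\le\sqrt{L/k}.\tag{5}
$$

Applied to $B$, this gives $r(1-G)\to1-g$. Hence $r$ is bounded away from zero near $t_c$.

For fixed $\eta>0$, call a cluster *atypical* if $|\Delta|>\eta s$. Near $t_c$, Lemma 1 gives

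$$
\langle s^2+W^2;\ \text{atypical}\rangle\le C_\eta.\tag{6}
$$

So atypical clusters of size at least $k$ have mass and weight $O(1/k)$, and their number is $O(1/k^2)$.

For real $k>1$, let $T_k$ be the time at which $\langle s;s<k\rangle=g$. At that time $A$ consists exactly of the clusters smaller than $k$. For $t\ge T_k$, let $L_k(t)$ and $\omega_k(t)$ be the mass and weight of the clusters in $A$ with $s\ge k$. Then $L_k=g-\langle s;s<k\rangle$ increases continuously from zero to

$$\ell(k)=g-\langle s;s<k\rangle_c .$$

As in Ref. [5], we count the large clusters. Their number obeys

$$
\frac d{dt}\langle1;s\ge k\rangle=-\frac{\omega_k(1-G+\omega_k)}G+j_k,\qquad \int_{T_k}^{t_c}j_k\,dt\le\frac{\ell(k)}k.\tag{7}
$$

Here $j_k\ge0$ is the rate at which two smaller clusters form a large one. Each such event moves at least $k$ nodes across the size $k$. Since $\omega_k\ge w_0L_k$, Eq. (7) gives $t_c-t\le C/[kL_k(t)]$.

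**Theorem 1.** *The jump is $m(t_c^+)=1-g$, and $1-g<t_c<1$.*

*Proof.* By Eq. (4), we must show that $\ell(k)\to0$. Suppose that $\ell(k)\ge2\eta>0$ for all $k$. Choose $t^*$ with $L_k(t^*)=\ell(k)-\eta$, so that $t_c-t^*\le C/(k\eta)$.

Mass $\eta$ leaves the sizes below $k$ after $t^*$. For fixed $j$, the sizes up to $j$ supply only $o(1)$ of it as $k\to\infty$. Thus $\langle s;j<s<k\rangle\ge\eta/2$ at $t^*$. Clusters with $W>4s/\eta$ carry mass at most $\eta/4$. Each of the others stays untouched until $t_c$ with probability at least $e^{-C/\eta^2}$.

Hence $\langle s;s>j\rangle_c\ge(\eta/4)e^{-C/\eta^2}$ for every $j$, which contradicts $\langle s\rangle_c\le1$. So $\langle s\rangle_c=g$. Finally, $0<1-t_c=\langle1\rangle_c<\langle s\rangle_c$. ∎

It follows that $\ell(k)=\langle s;s\ge k\rangle_c$. By Eq. (5), $\sup_t\omega_k(t)\to0$ as $k\to\infty$. Since $G=\langle W;s<k\rangle+\omega_k$,

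$$G\to1-M_0,\qquad r\to r_c=(1-g)/M_0\qquad(t\uparrow t_c).$$

A cluster in $A$ joins $B$ at rate $W(1-G)/G$. The weight that leaves the sizes below $k$ after $T_k$ is $G(T_k)-\langle W;s<k\rangle_c$, which tends to zero. Therefore

$$
\int_{T_k}^{t_c}\langle W^2;s<k\rangle\,dt\to0\qquad(k\to\infty).\tag{8}
$$

We write $D=M_0/(1-M_0)$ and $\Gamma=D/r_c$ for the limiting rates of joining $B$ per unit weight and per unit size.

## IV. CRITICAL BEHAVIOR OF THE $r$-SF MODEL

### A. The order parameter

**Theorem 2.** *Equation (1) holds for every $\lambda>2$ and $0<g<1$. Moreover,*

$$
\ell(k)=\sum_{s\ge k}sn_s(t_c)\sim\frac{b(1-g)}{\ln\ln k}\quad(k\to\infty),\qquad S(t)\sim\frac{\ln\ln\frac1{t_c-t}}{\Gamma\,(t_c-t)}\quad(t\uparrow t_c).\tag{9}
$$

Equation (1) follows from the first relation in Eq. (9). Indeed, Eq. (4) gives $m-(1-g)=\langle s(1-e^{-2\delta MW})\rangle_c$, so

$$
(1-e^{-c/\delta})\,\ell(\delta^{-2})\le m-(1-g)\le\ell(\delta^{-1/2})+2\delta^{1/2}.
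$$

Both sides are asymptotic to $b(1-g)/\ln\ln(1/\delta)$. We prove Eq. (9) in Sec. IV C, after finding the origin of $b$.

### B. Size distribution of suppressed clusters

**Theorem 3.** *Let $s_B$ be the cluster size of a uniformly chosen node of $B$, and let $n_B=\langle1-a\rangle$ be the number of clusters in $B$ per node. As $t\uparrow t_c$,*

$$
\mathbb E\,e^{-zs_B/S}\to1-\exp\left[-\int_z^\infty\frac{b\,dx}{xe^x-b(e^x-1)}\right]\quad(z>0),\qquad Sn_B\to b(1-g).\tag{10}
$$

*Proof.* Put $\kappa=\min\{\lambda-1,2\}$, so that $b=1-1/\kappa$.

**Step 1: the scale of $S$.** Use the clock $u=\int_0^t\pi(W)\,dt'$, and define

$$
\Psi_u(y)=\langle e^{-yW}-1+yW\rangle,\qquad h_u(y)=\frac{\pi(1-e^{-yW})}{\pi(W)}.
$$

Equation (2) becomes $\partial_u\Psi=h\,\partial_y\Psi$. Hence $\Psi_u(y)=\Psi_0(Y(0))$, where $dY/du'=-h_{u'}(Y)$ and $Y(u)=y$. The function $h$ is 1-Lipschitz with $0\le h(y)\le y$, so $Y(u')\le ye^{u-u'}$.

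As $y\to0$, $\Psi_0(y)\sim Cy^\kappa$, with an extra factor $\ln(1/y)$ when $\lambda=3$. Define $R(u)$ by $R\,\Psi_0(e^u/R)=1$. Then $R\sim Ce^{u/b}$, with an extra factor $u$ when $\lambda=3$.

The clusters of $B$ alone give $c\le S\Psi_u(1/S)\le S\Psi_0(e^u/S)$. It follows that $u\to\infty$ as $t\uparrow t_c$, and that $S\le CR$ for large $u$.

Now fix $z>0$, take $y=z/R(u)$, and write $Y(0)=ye^{u-E}$. Then

$$
0\le E\le\int_0^t\pi\big(W\min\{1,YW\}\big)\,dt'.
$$

By Eqs. (3) and (6), $\int_0^{t_c}\pi(W;W>4S/r_c)\,dt<\infty$. Since $Y\le ye^u\to0$, these heavy clusters contribute $o(1)$ to $E$. The others contribute at most

$$
Cy\int_0^uS(u')e^{u-u'}du'\le Cz\int_0^\infty\min\{S/R,\,Ce^{-2x}\}\,e^x\,dx\le Cz\sqrt{S/R},
$$

where we used $1/b\ge2$. Therefore

$$
z^\kappa e^{-Cz\sqrt{S/R}}-o(1)\le R\,\Psi_u(z/R)\le z^\kappa+o(1).\tag{11}
$$

Since $\Psi_u(y)\le y$, the choice $z=2$ forces $S\ge cR$.

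**Step 2: scaling limits.** Take any sequence $u_j\to\infty$, put $u=u_j+v$, and measure weights in units of $R_j=R(u_j)$. By monotonicity and equicontinuity, there is a subsequence along which

$$
\frac{S(u_j+v)}{r_cR_j}\to\Lambda(v),\qquad R_j\Psi_{u_j+v}(y/R_j)\to\Phi_v(y)\qquad(v\in\mathbb R).
$$

The first limit holds at the continuity points of a nondecreasing, right-continuous $\Lambda$. Step 1 gives, uniformly in $v$,

$$
ce^{v/b}\le\Lambda(v)\le Ce^{v/b},\qquad \Phi_v(y)=(ye^v)^\kappa\exp[-O(ye^{v/b})].\tag{12}
$$

The rescaled measures $Wn$ are tight by the upper bound in Eq. (11). Their part in $A$ collapses to zero, because $\sup_t\omega_k\to0$. By Eq. (6), their part in $B$ tends to $M_0p_v$, where $p_v$ is a probability measure on $[\Lambda(v),\infty)$. Thus

$$\partial_y\Phi_v=M_0(1-\hat p_v),$$

where a hat denotes the Laplace transform.

Next, $h\,du$ is the integral of $(1-e^{-yW})/W$ against $aW^2n\,dt/G$. Atypical clusters contribute $o(1)$ to this measure by Eq. (6). Clusters smaller than $k$ contribute $o(1)$ after $T_k$ by Eq. (8). Divide a bounded range of $v$ into short intervals, and on each take for $k$ the initial value of $S$. Since $A$ has no clusters larger than $S$, refining the intervals shows that the measure tends to $\delta_{\Lambda(v)}\,dv$.

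The characteristics therefore converge. For $v_0<v$ we get $\Phi_v(y)=\Phi_{v_0}(Y_{v_0,v}(y))$, where

$$
\partial_{v'}Y_{v',v}=-\frac{1-e^{-\Lambda(v')Y_{v',v}}}{\Lambda(v')},\qquad Y_{v,v}=y.\tag{13}
$$

It remains to identify $\Lambda$. Equation (12) still allows it to oscillate forever around $e^{v/b}$.

**Step 3: a linear representation.** Let $Z$ be the process that jumps up by $\Lambda(v)$ at rate $Z/\Lambda(v)$, and let $P_{v_0,v}$ be its transition kernel. It is a branching process, so its paths can be coupled monotonically in the starting point. Started from $W$, it has Laplace transform $e^{-WY_{v_0,v}(y)}$.

Define $\xi_v=\sum_{i\ge1}p_v^{*i}/i$. This measure lives on $[\Lambda(v),\infty)$, and $\hat\xi_v=-\ln(\partial_y\Phi_v/M_0)$. Equation (13) gives

$$\ln\partial_yY_{v_0,v}=\int_{v_0}^ve^{-\Lambda(v')Y_{v',v}}\,dv'.$$

The chain rule and Laplace inversion then yield

$$
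\xi_v=\xi_{v_0}P_{v_0,v}-\int_{v_0}^v\delta_{\Lambda(v')}P_{v',v}\,dv'.\tag{14}
$$

Let $Q_{v_0,v}$ be the kernel of $Z$ killed when $Z_{v'}<\Lambda(v')$ for some $v'\in[v_0,v)$. We claim that, for $K=P$ or $K=Q$ and any compact interval $I\subset(0,\infty)$,

$$
\Big[\xi_{v_0}-(\kappa-1)\frac{dW}W\Big]K_{v_0,v}(I)\to0\qquad(v_0\to-\infty).\tag{15}
$$

To see this, put $W=e^{v_0}x$. By Eq. (12), $\Phi_{v_0}(ye^{-v_0})\to y^\kappa$. The first two derivatives also converge, because $\Phi$ is convex and $\partial_y\Phi$ is concave. So the Laplace transform of $x\,\xi_{v_0}$, in the variable $x$, tends to $(\kappa-1)/y$. By the continuity theorem [17], $x\,\xi_{v_0}\to(\kappa-1)\,dx$.

The function $x\mapsto K_{v_0,v}(e^{v_0}x,I)$ is a difference of two monotone functions bounded by one. This proves Eq. (15) on compact ranges of $x$. For the remaining ranges, note that $1_I(W)\le C(e^{-W}-e^{-2W})$ and $e^{v_0}Y_{v_0,v}(y)\to\Phi_v(y)^{1/\kappa}$. The function is thus at most $Cxe^{-cx}$, with constants independent of $v_0$, so small and large $x$ are negligible. The claim follows.

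Now reverse time. A path with values $W_0,\dots,W_j$ and jump times $v_1,\dots,v_j$, started from the measure $dW/W$, has weight

$$
\frac{dW_0}{W_0}\,e^{-\int Z/\Lambda}\prod_{i=1}^j\frac{W_{i-1}\,dv_i}{\Lambda(v_i)}=\frac{dW_j}{W_j}\,e^{-\int Z/\Lambda}\prod_{i=1}^j\frac{W_i\,dv_i}{\Lambda(v_i)}.
$$

The right side describes a *backward process* that jumps down by $\Lambda$ at rate $Z/\Lambda$. In particular $(dW/W)P\le dW/W$, so Eqs. (14) and (15) give $\xi_v\le(\kappa-1)\,dW/W$.

Thus $\xi_v$ has no atoms. If $\Lambda$ were constant on an interval, Eq. (14) would give the point $\Lambda$ negative measure. Hence $\Lambda$ is strictly increasing.

Since $\xi_{v'}$ vanishes below $\Lambda(v')$, we may iterate Eq. (14) over a partition of $[v_0,v)$ and kill at each partition point. Refining the partition replaces $P$ by $Q$. The integral term then vanishes, because a path started at $\Lambda(v')$ is overtaken immediately. So $\xi_v=\xi_{v_0}Q_{v_0,v}$, and Eq. (15) gives

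$$
\xi_v(dW)=(\kappa-1)\,q_v(W)\,\frac{dW}W.\tag{16}
$$

Here $q_v(W)$ is the probability that the backward process from $(v,W)$ stays at or above $\Lambda(v')$ for all $v'<v$.

**Step 4: the ruin problem.** Let $V(\sigma)=\inf\{v:\Lambda(v)\ge e^\sigma\}$. It is continuous, because $\Lambda$ is strictly increasing.

Evaluate Eq. (14) on $[0,e^{\sigma+\epsilon}]$, with $v_0=V(\sigma)$, $v=V(\sigma+\epsilon)$ and $\epsilon<\ln2$. The left side is zero. Any jump leaves this interval, and the jump rate within it is at most 2. With Eq. (16), as $\epsilon\downarrow0$,

$$
V(\sigma+\epsilon)-V(\sigma)=(1+o(1))(\kappa-1)\int_1^{e^\epsilon}q_{V(\sigma)}(xe^\sigma)\,\frac{dx}x.\tag{17}
$$

So $V$ is Lipschitz, and $\rho=V'$ lies in $[0,\kappa-1]\subset[0,1]$. Let $\rho_-$ and $\rho_+$ be its essential infimum and supremum on $\mathbb R$.

Follow $X=Ze^{-\sigma'}$ as $\sigma'$ decreases from $\sigma$. It grows at rate $X$ and drops by one at rate $\rho X$. In the clock $d\theta=X|d\sigma'|$, it has unit upward drift and unit downward jumps of intensity $\rho\in[\rho_-,\rho_+]$. It is ruined when it falls below 1.

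For a constant intensity $\rho\le1$, this is the classical ruin problem, whose survival probability tends to $1-\rho$ as the starting point decreases to 1 [17]. Comparing with the intensities $\rho_\pm$ in Eq. (17), we find, almost everywhere,

$$
(\kappa-1)(1-\rho_+)\le\rho\le(\kappa-1)(1-\rho_-).\tag{18}
$$

Thus $\rho_+-\rho_-\le(\kappa-1)(\rho_+-\rho_-)$. If $\kappa<2$, then $\rho$ is constant, and Eq. (18) gives $\rho=b$.

If $\kappa=2$, Eq. (18) gives $\rho_++\rho_-=1$. Suppose that $\rho_-<1/2$. By Eq. (12), $V(\sigma)-\sigma/2$ is bounded. So there is an $H$ with $\int_{\sigma-H}^\sigma(\rho-\rho_-)\ge1$ for all $\sigma$. For a starting point $x\le2$, we have $x+\theta\le2e^H$ on this stretch.

Split the jumps into a Poisson process of intensity $\rho_-$ and a remainder. With probability at least $\frac12\exp(-2e^H)$, the first process has no jump before $\theta=2e^H$ and never causes ruin by itself. Given this, the remaining jumps arrive at rate at least $\rho-\rho_-$ per unit $\sigma'$ until ruin. They cause ruin with at least the probability that a Poisson variable of mean one exceeds $2e^H$.

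The upper bound in Eq. (18) thus improves to $\rho_+\le1-\rho_--c$, a contradiction. Hence $\rho=b$ in all cases, and $\Lambda(v)=\Lambda(0)e^{v/b}$.

**Step 5: the profile.** Along a characteristic, $z=\Lambda Y$ obeys $dz/dv=[z-b(1-e^{-z})]/b$ and tends to infinity. Define

$$
f(z)=\big[z-b(1-e^{-z})\big]\exp\left[-\int_z^\infty\frac{b\,dx}{xe^x-b(e^x-1)}\right].
$$

Then $f'/f=1/[z-b(1-e^{-z})]$. So $f(z)/\Lambda$ is constant along characteristics, as is $\Phi_v(Y)$. Their ratio is found by letting $v\to\infty$. Since $f(z)=z-b+o(1)$ and $M_0(z-1)\le\Lambda\Phi_v(Y)\le M_0z$,

$$\Phi_v(y)=M_0f(\Lambda y)/\Lambda .$$

This gives $\hat p_v(z/\Lambda)=1-f'(z)$ and $\int W^{-1}p_v(dW)=b/\Lambda$. Equation (6) converts weights into sizes, and $r_cM_0=1-g$. We obtain Eq. (10) along the subsequence. Every sequence $u_j$ has such a subsequence, so the limits hold as $t\uparrow t_c$. ∎

### C. Size distribution of finite clusters

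We now prove Eq. (9). Put $\alpha=b(1-g)$, fix $\eta\in(0,1/4)$, and abbreviate $\ell=\ell(k)$. All limits are for $k\to\infty$.

**The remaining time.** Equation (7) and Theorem 3 give

$$
Dk\int_{T_k}^{t_c}\omega_k\,dt\to\alpha,\qquad Dk\int_{T_k}^{T_{2k}}\omega_k\,dt\to\frac\alpha2 .
$$

Since $t_c-T_k\to0$, the first relation and Eq. (5) imply $k\ell\to\infty$. Hence $r_c\omega_k=L_k+o(\ell)$, uniformly on $[T_k,t_c)$. Choose $t^*$ with $L_k(t^*)=(1-\eta)\ell$. Then

$$
\Gamma k(t_c-T_k)\ge\frac{\alpha-o(1)}\ell,\qquad k(T_{2k}-T_k)\ge\frac c\ell,\qquad \Gamma k(t_c-t^*)\le\frac{\alpha+o(1)}{(1-\eta)\ell}.\tag{19}
$$

**Lower bound on $\ell$.** Put $\theta(t)=(1-\eta)D(t-T_k)$ and $U(t)=\langle We^{\theta W};s<k\rangle$, which is finite by Eq. (3). All these clusters lie in $A$, so Eq. (2) gives

$$
\dot U\le\langle W^2e^{\theta W};s<k\rangle\left[(1-\eta)D+\frac{2U-1-G}G\right].
$$

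Initially $U=G(T_k)$. For $U\le G(T_k)$ the bracket is at most $-\eta D+o(1)$. Hence $U$ decreases, and

$$
\langle We^{\theta(t)W};s<k\rangle\le1\qquad(T_k\le t\le t_c).\tag{20}
$$

At $t_c$, Eqs. (19) and (20) and the bound $W\ge w_0s$ give $\ell(k/2)-\ell(k)\le Ce^{-c/\ell}$. For $c'<c$, the function $e^{c'/\ell(k)}$ therefore grows by $o(1)$ when $k$ doubles. We may also apply the inequality over $O(\ln(1/\ell))$ successive halvings. These two observations yield

$$
\ell(k)\ge\frac c{\ln\ln k},\qquad \ell(k_1)\sim\ell(k)\quad\text{for }k_1=k\,\ell(k)^3.\tag{21}
$$

To get the sharp constant, note that typical clusters with $s\ge(1-\eta)k$ have $r_cW\ge(1-\eta)^2k$. The atypical ones have mass $O(1/k)$, which is negligible by Eq. (21). So Eq. (20) gives, for large $k$,

$$
\ell((1-\eta)k)-\ell(k)\le e^{-(1-4\eta)\alpha/\ell}.
$$

Let $F(k)=e^{\alpha'/\ell(k)}$ with $0<\alpha'<(1-4\eta)\alpha$. Then

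$$F(k)-F((1-\eta)k)\le\alpha'\ell^{-2}F(k)\,e^{-(1-4\eta)\alpha/\ell}\to0.$$

Hence $F(k)=O(\ln k)$. Letting $\alpha'\to\alpha$ and $\eta\to0$ gives $\liminf\ell(k)\ln\ln k\ge\alpha$.

**Upper bound on $\ell$.** After $t^*$, mass $\eta\ell$ leaves the sizes below $k$. The sizes below $k_1$ lose mass at rate at most $Ck_1$, so they supply only $O(\ell^2)$ of it. By Eqs. (6) and (21), typical clusters with $k_1\le s<k$ therefore have mass at least $\eta\ell/2$ at $t^*$.

Tag a node in one of them. Its cluster merges with clusters of size at least $k$ at a rate no larger than

$$W(1-G+2\omega_k)/G=W(D+o(1)).$$

Suppose that these mergers are switched off. By Eq. (8), the other mergers then multiply its mean weight by $1+o(1)$ up to $t_c$. So with probability at least $1/2$ it keeps $r_cW\le(1+2\eta)k$ and $s<2k$. Along such a path, the probability of no large merger is at least $\exp[-(1+2\eta)(\Gamma+o(1))k(t_c-t^*)]$. With Eq. (19), for large $k$,

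$$
\ell(k_1)-\ell(2k)\ge e^{-(1+4\eta)\alpha/\ell}.
$$

Now take $\alpha'>(1+4\eta)\alpha$ in the definition of $F$. By Eq. (21),

$$
F(2k)-F(k_1)\ge\alpha'F(k_1)\,[\ell(k_1)-\ell(2k)]\ge e^{c'/\ell}\ge\ln(2k/k_1)
$$

for some $c'>0$. Iterating from $2k$ down to $k_1$, and so on, gives $F(k)\ge\ln k-O(1)$. Hence $\limsup\ell(k)\ln\ln k\le\alpha$, which proves the first relation in Eq. (9).

**The boundary size.** We claim that $t^*-T_k\le\eta/(k\ell)$ for large $k$. Otherwise, apply Eq. (20) at $t^*$ with the cutoffs $j=k,k/2,k/4,\dots$ down to $k_1$. By our assumption and the middle inequality of Eq. (19), each satisfies $j(t^*-T_j)\ge c\eta/\ell$. The mass in $[k_1,k)$ at $t^*$ is then $O(e^{-c\eta/\ell}\ln(1/\ell))=o(\ell)$. This contradicts the bound $\eta\ell/2$ found above.

Since $\eta$ is arbitrary, Eq. (19) gives $\Gamma k(t_c-T_k)\sim\alpha/\ell\sim\ln\ln k$. Inverting this relation completes the proof of Theorem 2. ∎

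## V. SUMMARY AND DISCUSSION

We have proved that the $r$-SF model has a hybrid PT at a finite point for every $\lambda>2$, as Ref. [9] observed, and we have determined its singularity. Table I collects the results.

**TABLE I.** Exact critical behavior of the $r$-SF model.

| | $2<\lambda<3$ | $\lambda\ge3$ |
|---|---|---|
| Jump $m_0$ | $1-g$ | $1-g$ |
| Limit of $(m/m_0-1)\ln\ln\frac1{t-t_c}$ | $\frac{\lambda-2}{\lambda-1}$ | $\frac12$ |
| Mean cluster size in $B$, in units of $S$ | $\frac{\lambda-1}{\lambda-2}$ | $2$ |
| Tail of the limit law of $s_B/S$ | $x^{-(\lambda-2)}$ | exponential |

The last row follows from Eq. (10) near $z=0$. One minus the transform behaves as $z^{\lambda-2}$ for $\lambda<3$, and it is analytic for $\lambda\ge3$. The second and third rows are reciprocal, which ties the supercritical amplitude to a quantity measurable below $t_c$.

Theorem 2 excludes any power law with $\beta>0$ or $\tau>2$. The convergence is extremely slow, however: $\ln\ln(1/\delta)$ rises only from 2.2 to 2.9 as $\delta$ falls from $10^{-4}$ to $10^{-8}$. A power-law fit can absorb most of this term into the jump, and the values of $m_0$ in Ref. [9] are consistent with that reading. All of them exceed $1-g$. For $g=0.7$ they are 0.302, 0.331, 0.356 and 0.373 at $\lambda=2.2$, 2.4, 2.6 and 2.8, and they stay between 0.380 and 0.389 for $\lambda\ge3$. The excess thus rises and then saturates near $\lambda=3$, as $b$ does. This comparison is only qualitative, since we have no rate for the $o(1)$ term in Eq. (1).

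Our theorems take $N\to\infty$ first, so they do not determine the finite-size exponent $\bar\nu$ or the fluctuation exponent $\gamma_m$ of Ref. [9]. The constants $t_c$ and $M_0$ are fixed by Eq. (2), but we have no closed form for them.

**Data availability.** No new data were generated.

## APPENDIX: PROOF OF PROPOSITION 1

*Failed attempts.* One attempt selects a given pair with probability at most $Cw_iw_j/N^2$. Among $O(N)$ attempts, the expected number of loops and repeated links is therefore at most

$$\sum_ix_{ii}+\sum_{i<j}\min\{x_{ij},x_{ij}^2\},\qquad x_{ij}=Cw_iw_j/N.$$

This is $o(N)$, because the weights are uniformly integrable. So we may count attempts instead of links.

*Convergence.* Fix $k$ and stop the process when the mass in sizes below $k$ falls to $g$. The weights of clusters of bounded size are uniformly integrable. The random ordering of ties changes the weight of $A$ by $o(N)$ in probability, since $\max_iw_i=o(N)$. Each step changes the integral of a bounded test function by $O(1/N)$, so its martingale part is $O(N^{-1/2})$. The empirical distributions are therefore tight, and every limit solves Eq. (2).

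Equation (3) follows by induction on $s$ from $\partial_tn\le C(Wn)*(Wn)-Wn$. Testing Eq. (2) with $We^{-yW}$ and $se^{-yW}$ and letting $y\downarrow0$ gives

$$\frac{d\langle W\rangle}{dt}=(\langle W\rangle-1)\pi(W),\qquad\frac{d\langle s\rangle}{dt}=(\langle W\rangle-1)\pi(s).$$

So both moments stay equal to one. Testing with 1 gives $\langle1\rangle=1-t$. Thus $t_c=\sup_kT_k\le1$. The right side of Eq. (2) has total variation at most 3, so the limit at $t_c$ exists. Since $\langle s\rangle=1$, there is no giant cluster before $t_c$.

*Uniqueness.* For $t<(1-g)/2$ we have $S=1$ and $n_t(1,dw)=e^{-wz(t)}\nu(dw)$, where

$$\dot z=1+\Big(\int we^{-wz}\,d\nu\Big)^{-1},\qquad z(0)=0.$$

This separable equation has a unique solution, which determines the larger sizes recursively.

Suppose that two solutions agree up to a time $t_1>0$. Solve Eq. (2) size by size, and take densities with respect to $(w\nu)^{*s}$. The two densities differ by at most a polynomial in $W$, times $e^{-t_1W}$, times the time integral of the largest difference between the coefficients $a(j)/G$. Every size has positive density for $t>0$. These coefficients are therefore locally Lipschitz functions of the masses and weights of finitely many sizes, and Gronwall's inequality gives uniqueness.

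*Crossing $t_c$.* We adapt an argument of Ref. [5]. Fix a small $\eta>0$ and a large $k$. The following statements hold with probability tending to one.

After $T_k$, and while $L_k\le g/2$, each step moves a node into a cluster of size at least $k$ with probability at least $c$. Hence $L_k\ge c\eta$ from time $T_k+\eta$ on. As long as $B$ is nonempty, no cluster exceeds $(1-g)N+1$ nodes. Each step then joins two different clusters of size at least $k$ with probability at least $c\eta^2$.

There can be at most $N/k$ such mergers, so $B$ is empty by time $T_k+\eta+C/(k\eta^2)$. Letting $k\to\infty$ and then $\eta\to0$, we find a cluster of more than $(1-g)N$ nodes at time $t_c+o(1)$. From then on $A$ is the whole system.

Clusters of size at least $k$ join this giant at rate at least $ck$. After a further time $o(1)$, it therefore has weight fraction $M_0$, and the other clusters have the limiting distribution at $t_c$.

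As in Ref. [6], we restart the unrestricted dynamics from this state. Within a time $\delta$, a cluster of weight $W$ receives a Poisson number of links of mean $2\delta W$, with weight-biased endpoints. Exploring these links gives a branching process. An endpoint leads to the giant with a probability $M$ that satisfies

$$M=M_0+\langle W(1-e^{-2\delta MW})\rangle_c.$$

The root is unique, by concavity and because $M_0>0$. An exploration that visits many clusters meets the giant with probability close to one, so no second giant forms. This proves Eq. (4). ∎
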